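\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{itheorem}{Theorem}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Lowest weights of metrically conical singularities]
{Lowest weights of metrically conical singularities in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that a metrically conical weighted homogeneous isolated
  complete intersection singularity of dimension $n\ge2$, other than
  $A_1$, has its $n$ lowest weights equal. In fact its generators of
  lowest weight vanish together only at the singular point. The same
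  holds when ``complete intersection'' is replaced by ``normal of
  positive geometric genus''. It does not hold in general: in each
  dimension $n\ge3$ there is a metrically conical weighted homogeneous
  isolated singularity whose two lowest weights differ for every good
  $\C^*$--action, and in dimension six there is a Gorenstein one.
\end{abstract}

\maketitle

\section{Introduction and main results}

A complex analytic germ is always homeomorphic to a cone, and it is a
basic problem to decide when it is a cone metrically. Birbrair and
Fernandes \cite{BF} found the first surface singularities that are
not. Birbrair, Fernandes and Neumann \cite{BFN} then showed that a
weighted homogeneous normal surface singularity can be a metric cone
only if its two lowest weights coincide (cyclic quotients being graded
by the diagonal action). Here we study how far their theorem extends to
higher dimensions.

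We give a germ $(X,0)\subset(\C^N,0)$ its \emph{inner metric}, defined
by lengths of paths in $X$. It is \emph{metrically conical} if it is
bi-Lipschitz equivalent, for the inner metrics, to the germ at the
vertex of the straight cone over a compact subanalytic subset of a
sphere. This includes the cones over smooth manifolds used in
\cite{BFN}. The equivalence need not be subanalytic.

Let $V$ be a normal affine variety of dimension $n\ge2$ which is
\emph{weighted homogeneous}, that is, has a good $\C^*$--action. A
minimal set $z_1,\dots,z_N$ of homogeneous generators of its coordinate
ring embeds $V$ in $\C^N$. We list their weights in increasing order,
\[v=v_1=\dots=v_r<v_{r+1}\le\dots\le v_N,\]
and call $\varphi=(z_1,\dots,z_r)\colon V\to\C^r$ the \emph{lowest
weight map}. It is finite if and only if $\varphi^{-1}(0)=\{0\}$, and
then $v_1=\dots=v_n$.

Suppose that $V$ is an isolated complete intersection singularity
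(ICIS), given by $c=N-n\ge1$ equations $f_i$ of weights $d_i$. These
have no linear terms. A germ $X$ obtained by adding to each $f_i$ a
convergent series of terms of weight $>d_i$ is \emph{semi-weighted
homogeneous} with initial part $V$.

\begin{itheorem}\label{th:1}
  Let $X$ be a semi-weighted homogeneous ICIS of dimension $n\ge2$, not
  of type $A_1$. If $X$ is metrically conical then $v_1=\dots=v_n$. If
  moreover $X$ equals its initial part $V$, then $\varphi$ is finite.
\end{itheorem}

The exception is needed, since the quadric cone $z_1z_3=z_2^2$ admits
the weights $(1,2,3)$. Also, $n$ cannot be replaced by $n+1$. For
$b\ge3$ the hypersurface $y^2=x_1^b+\dots+x_n^b$ is metrically conical,
as we check after the proof (see \cite{BFN2} for $n=2$).

The theorem is mainly of interest for $n\ge3$. Semi-weighted homogeneous
surfaces in $\C^3$ were treated by Fernandes \cite{F}, and conical normal
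surfaces were characterized by Birbrair, Neumann and Pichon \cite{BNP};
see also \cite{KM2,P}. In higher dimensions the $A_k$ singularities were
treated in \cite{BFGO}. The closest earlier result is due to Kerner and
Mendes \cite{KM}. They obtain $v_1=\dots=v_n$ under the additional
hypothesis that $X\cap\{z_1=0\}$ is again an ICIS. Otherwise their
conclusion, under further assumptions, concerns only the lowest
$n-\dim\operatorname{Sing}(X\cap\{z_1=0\})$ weights. The additional
hypothesis can fail for every choice of $z_1$, as it does for the
threefold $x_1y_1^2+x_2y_2^2+x_1^5+x_2^5=0$, of weights $(1,1,2,2)$.

With no assumption on the equations or on the singular locus, we have
the following alternative.

\begin{itheorem}\label{th:2}
  Let $V$ be any normal weighted homogeneous variety. If $(V,0)$ is
  metrically conical, then either $\varphi$ is finite, or the general
  non-empty fiber of $\varphi$ has positive dimension and contractible
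  connected components.
\end{itheorem}

For a surface with $r=1$, the second possibility is excluded by the
topological lemma of \cite[\S2]{BFN}, which recovers the theorem of that
paper. In any dimension it can be excluded using differential forms.

\begin{icorollary}\label{cor}
  Let $V$ be normal, weighted homogeneous and metrically conical. Then
  $\varphi$ is finite, and so $v_1=\dots=v_n$, in each of these cases:
  \begin{enumerate}
  \item the smooth part of $V$ carries a non-zero algebraic $n$--form of
    weight $\le0$ which is square integrable near each point of
    $V-\{0\}$;
  \item the singularity is isolated and has geometric genus $p_g>0$;
  \item the singularity is isolated, $\Q$--Gorenstein and not log
    terminal.
  \end{enumerate}
\end{icorollary}

One might now expect every metrically conical weighted homogeneous
isolated singularity to have its $n$ lowest weights equal, at least for
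a well chosen action. This is false, even for the two lowest weights.

\begin{itheorem}\label{th:3}
  For each $n\ge3$ there is a metrically conical, weighted homogeneous,
  Cohen--Macaulay isolated singularity of dimension $n$ such that
  $v_2/v_1=3/2$ for every good $\C^*$--action on the germ. In dimension
  $6$ there is a metrically conical, weighted homogeneous, Gorenstein
  isolated singularity with $v_2/v_1=6/5$ for every good
  $\C^*$--action.
\end{itheorem}

Thus the unrestricted statement of \cite{BFN} fails in every dimension
above two, and ``complete intersection'' cannot be weakened to
``Gorenstein'' in Theorem \ref{th:1}. Theorems \ref{th:1} and \ref{th:2}
give necessary conditions; we claim no converse.

\smallskip The idea of shrinking an essential cycle of $\{z_1=1\}$ by the
action comes from \cite{BFN}, and its use for higher dimensional cycles
from \cite{BFGO,KM}. We show that conicalness forces the Stein
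factorization of $\varphi$ to behave like a map with contractible
fibers, so that $\{z_1=1\}$ has no homology in degree $n-1$ unless
$\varphi$ is generically finite. The main step for Theorem \ref{th:1} is
to produce such homology when the section $z_1=0$ has non-isolated
singularities. We do this by estimating one coefficient of a
discriminant. The examples of Theorem \ref{th:3} are higher order
deformations of ordinary cones with torus actions, chosen so that only
one non-standard grading survives.

\section{Proofs}

Write $t\cdot x$ for the $\C^*$--action and $\mm$ for the maximal ideal
at $0$. Let $R$ be the coordinate ring of $V$, let $A$ be the integral
closure of $\C[z_1,\dots,z_r]$ in $R$, and put $W=\operatorname{Spec}A$.
Then $W$ is an irreducible weighted homogeneous variety, and $\varphi$
factors as
\[V\xrightarrow{\ \psi\ }W\xrightarrow{\ \kappa\ }\C^r\]
with $\psi$ dominant and $\kappa$ finite. For $x,x'\in V$ let
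$\rho(x,x')$ be the infimum of the lengths of $\varphi\circ\gamma$, over
rectifiable paths $\gamma$ in $V$ from $x$ to $x'$. This pseudo-distance
is bounded by the inner distance, so it is continuous.

We use conicalness only through the following property.

\begin{lemma}\label{le:cone}
  Let $(X,0)$ be metrically conical. For each $\epsilon>0$ there is
  $\delta>0$ such that, for all $x\ne0$ near $0$, the inner ball
  $B(x,\delta|x|)$ contracts to a point within $B(x,\epsilon|x|)$.
\end{lemma}

\begin{proof}
  In a cone this holds for $|x|=1$ by local contractibility and
  compactness, and then for all $x$ by scaling. The property passes
  through bi-Lipschitz equivalences, because $|x|$ is comparable to the
  inner distance from $x$ to $0$.
\end{proof}

\begin{lemma}\label{le:rho}
  {\rm(a)} Each $w\in W$ has neighborhoods $U$ for which the
  $\rho$--diameter of $\psi^{-1}(U)$ is arbitrarily small.

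  {\rm(b)} If $K\subset V$ is compact of $\rho$--diameter $<\delta$, then
  $t\cdot K$ has inner diameter $<\delta t^v$ for all small $t>0$.
\end{lemma}

\begin{proof}
  (a) Embed $V_{\rm reg}$ as a dense open set in a smooth variety
  $\bar V$ on which $\psi$ extends to a proper map to $W$. The ring
  $\mathcal O(\bar V)$ is finite over $A$, and lies in $R$ by normality,
  so it equals $A$. Hence $\bar V\to W$ has connected fibers. Define
  $\bar\rho$ like $\rho$, using paths in $\bar V$. It is continuous and
  vanishes on each fiber. By properness, the preimage of a small
  neighborhood of $w$ has small $\bar\rho$--diameter. Paths can be pushed
  off $\bar V-V_{\rm reg}$ with arbitrarily small increase of length, so
  $\rho\le\bar\rho$ on $V_{\rm reg}$. The claim follows by density.

  (b) For $t\le1$ and any path $\gamma$,
  \[t^{-v}\operatorname{length}(t\cdot\gamma)\le
    \operatorname{length}(\varphi\circ\gamma)
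    +t\operatorname{length}(\gamma).\]
  Choose a fine finite net in $K$. Apply the inequality to finitely many
  paths which nearly realize $\rho$ between points of the net, and to
  short paths joining points of $K$ to the net.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
  Let $U$ be a neighborhood of a point $w\in W-\{0\}$. We claim that
  there is a smaller neighborhood $U'$ such that
  \begin{equation}\label{eq:contract}
    \text{each compact $K\subset\psi^{-1}(U')$ contracts to a point in
    $\psi^{-1}(U)$.}
  \end{equation}
  Put $a=|\kappa(w)|>0$. Since $\kappa$ is finite, we can choose
  $0<\epsilon<1/4$ so that the component $U_0$ of
  $\{|\kappa-\kappa(w)|<3\epsilon a\}$ containing $w$ lies in $U$. Take
  $\delta$ from Lemma \ref{le:cone}. Choose $U'\subset U_0$ so that
  $|\kappa-\kappa(w)|<\epsilon a$ on $U'$ and $\psi^{-1}(U')$ has
  $\rho$--diameter $<\delta a/2$.

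  Fix $x\in K$. For small $t$ we have $at^v/2<|t\cdot x|<2at^v$, so by
  the two lemmas $t\cdot K$ contracts within distance $2\epsilon at^v$ of
  $t\cdot x$. Acting by $t^{-1}$ gives a contraction of $K$ along which
  $|\varphi-\kappa(w)|<3\epsilon a$. Its image under $\psi$ is connected,
  so stays in $U_0$. This proves \eqref{eq:contract}.

  Over a dense Zariski open subset of $W$ the map $\psi$ is a locally
  trivial fibration. There \eqref{eq:contract} shows that every compact
  subset of a fiber contracts in that fiber. So the general fiber of
  $\psi$ is contractible. If $\dim W<n$, this is the second alternative.

  Suppose $\dim W=n$. The sets $\psi^{-1}(U')$ are non-empty, as $\psi$
  is dominant. Thus \eqref{eq:contract} gives $\psi_*\C=\C$ and
  $R^i\psi_*\C=0$ for $i>0$ on $W-\{0\}$. By the Leray spectral sequence,
  \[H^{2n-1}(V-\varphi^{-1}(0);\C)\cong H^{2n-1}(W-\{0\};\C).\]
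  The right side is non-zero, since the link of $W$ has a fundamental
  cycle. Hence $M=V\cap\{|x|=1\}$ carries a non-zero simplicial
  $(2n-1)$--cycle that avoids $\varphi^{-1}(0)$. The smooth part of $M$
  is connected and dense, so the support of such a cycle is all of $M$.
  Therefore $\varphi^{-1}(0)=\{0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
  Suppose $\varphi$ is not finite. Then the general fiber $G$ of $\psi$
  is contractible, of dimension $e>0$. It is irreducible, since the
  general fiber of $\bar V\to W$ is smooth and connected.

  (1) Let $\omega$ be the form and $a\le0$ its weight. On
  $V-\{0\}=M\times\R_{>0}$ the measure $|\omega|^2$ is the product of a
  finite measure on $M$ with $t^{2a}\,dt/t$. The set
  $\{1\le|\varphi|\le2\}$ meets each ray in a subset of $\{t\ge1\}$ of
  $dt/t$--measure at most $\log2$. So $\omega$ is square integrable on
  this set. Divide $\omega$ by a local holomorphic volume form of $W$.
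  By Fubini's theorem we get, for some general fiber $G$, a non-zero
  square integrable holomorphic $e$--form on a dense smooth Zariski open
  part of $G$. Let $\bar G$ be a projective closure of $G$, and
  $\tilde G$ a resolution of $\bar G$. The form extends to $\tilde G$,
  so $H^e(\tilde G,\mathcal O)\ne0$.

  Now consider the maps
  \[H^e(\bar G;\C)\to H^e(\bar G,\mathcal O)\to
    \operatorname{Gr}_F^0H^e(\bar G;\C)\to H^e(\tilde G,\mathcal O)\]
  given by the Du Bois complex \cite[\S7.3]{PS}. The composite of the
  first two is onto. So is the composite of the last two, being dual to
  the injective trace map on sections of the dualizing sheaves. Thus
  some class on $\bar G$ pulls back to a class with non-zero
  $(0,e)$--component. Such a class remains non-zero on every dense
  Zariski open subset of $\tilde G$, because classes supported on a
  divisor have no $(0,e)$--component. Hence $H^e(G;\C)\ne0$, a
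  contradiction.

  (2) The number $p_g$ is the dimension of the space of $n$--forms on
  $V-\{0\}$ modulo those square integrable near $0$ \cite{Y}. Forms of
  positive weight are square integrable near $0$, so (1) applies.

  (3) There is a homogeneous, nowhere zero $k$--canonical form $\sigma$
  on $V-\{0\}$ such that $|\sigma|^{2/k}$ is not integrable near $0$. Its
  weight is therefore $\le0$. Argue as in (1) with the measure
  $|\sigma|^{2/k}$. Here $G$ is smooth and simply connected, so the
  induced $k$--canonical form on $G$ has a $k$--th root. This root is the
  required square integrable $e$--form.
\end{proof}

For Theorem \ref{th:1} we need two results on Stein spaces. A Stein space
of dimension $e$ has no integral homology above degree $e$ \cite{Na}.
For a Runge pair of Stein manifolds of dimension $e$, the relative
homology vanishes above degree $e$ \cite{AN}. In particular, if $Y$ is a
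closed $e$--dimensional complex submanifold of $\C^N$ or of a ball, and
$\Omega$ is open and convex, then
\begin{equation}\label{eq:runge}
  H_e(Y\cap\Omega;\Z)\to H_e(Y;\Z)\quad\text{is injective.}
\end{equation}

We also use standard facts about a map germ $\Phi$ defining an ICIS
\cite[Chapters 2, 4, 5]{L}. Its Milnor fiber is a bouquet of $\mu$
spheres of middle dimension, and $\mu>0$ if $\Phi^{-1}(0)$ is singular.
(In dimension zero, $\mu$ is the length minus one.) Its discriminant,
with the Fitting structure, is a hypersurface. In a good representative,
the equation of this hypersurface near any point is the product of the
discriminant equations of the germs of $\Phi$ at the critical points
above it. Finally, if a line $\ell$ meets the discriminant in the
isolated point $0$, the L\^e--Greuel formula says that the intersection
number is $\mu(\Phi^{-1}(0))+\mu(\Phi^{-1}(\ell))$.

\begin{lemma}\label{le:milnor}
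  Let $V$ be a weighted homogeneous ICIS of dimension $n\ge2$. Assume
  that $c\ge2$, or that $c=1$ and $v_1+v_N<d_1$. Then
  $F=V\cap\{z_1=1\}$ has $H_{n-1}(F;\Z)\ne0$.
\end{lemma}

\begin{proof}
  Write $z=z_1$. All the manifolds $V\cap\{z=\epsilon\}$ with
  $\epsilon\ne0$ are isomorphic to $F$. By \eqref{eq:runge} it suffices
  to find homology in the intersection of one of them with a convex open
  set.

  Let $\Sigma$ be the critical set of $z$ on $V-\{0\}$. Euler's relation
  gives $z=0$ on $\Sigma$. Along $\Sigma$ we have
  \begin{equation}\label{eq:lambda}
    dz=\lambda_1df_1+\dots+\lambda_cdf_c
  \end{equation}
  for unique regular functions $\lambda_i$, of weights $v_1-d_i<0$. If
  $\Sigma$ had a component of dimension $\ge2$, the $\lambda_i$ would
  extend to the normalization of its closure. Having negative weight,
  they would vanish there, contradicting \eqref{eq:lambda}. So
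  $\dim\Sigma\le1$. (This is the weighted form of a classical fact on
  hyperplane sections of smooth complete intersections; compare
  \cite[\S7]{FL}.) If $\Sigma$ is empty, then $V\cap\{z=0\}$ is a
  singular ICIS and its Milnor fiber provides the homology. So assume
  that $\Sigma$ is a curve.

  Let $y$ be a general linear form. Then $V\cap\{z=y=0\}$ is an ICIS of
  dimension $n-2$, with Milnor number $\mu$ say, and $|y(x)|$ is
  comparable to $|x|$ on $\Sigma$ near $0$. Since $df_i(0)=0$, equation
  \eqref{eq:lambda} gives
  \begin{equation}\label{eq:large}
    |\lambda(x)|\ge\mathrm{const}\,|y(x)|^{-e}
    \qquad(x\in\Sigma\text{ near }0)
  \end{equation}
  with $e=1$. If $c=1$ we may and do take $e=2$. Indeed, then
  $1/\lambda_1=\partial f_1/\partial z$ has weight $d_1-v_1>v_N$, so it
  has no linear terms.

  Take a good representative of
  $\Phi=(z,y,f_1,\dots,f_c)\colon(\C^N,0)\to(\C^{c+2},0)$. Let
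  $\Delta(z,y,s)=0$, with $s\in\C^c$, be its discriminant. The
  multiplicity of $\Delta$ at $0$ is $\mu+\mu'$, where $\mu'$ is the
  Milnor number of the preimage of a general line. This preimage has
  dimension $n-1$. Its embedding dimension is at least $N-2=n+c-2$, since
  $d\Phi(0)$ has rank $2$. Hence $\mu'>0$ if $c\ge2$.

  Next we examine $\Delta$ at $(0,\eta,0)$, for small $\eta\ne0$. The
  critical points of $\Phi$ above this point are the $x\in\Sigma$ with
  $y(x)=\eta$, because $y$ has only finitely many critical values on the
  smooth part of $V\cap\{z=0\}$. At such an $x$ the form $dy$ is non-zero
  on $\Sigma$. So the image of $d\Phi(x)$ is the hyperplane
  $z=\lambda(x)\cdot s$.

  In local coordinates centered at $x$ we can therefore write $\Phi$ as
  $(p,\xi)\mapsto(p,g(p,\xi))$, where $dg(0)=0$ and $g(0,\cdot)$ has
  finite Milnor number $\mu_x\ge1$. In target coordinates $(p,q)$, the
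  discriminant of this germ is $\prod_j(q-q_j(p))$, where the $q_j(p)$
  are the $\mu_x$ critical values of $g(p,\cdot)$, with multiplicity.
  Along a branch of critical points the derivative of $q_j$ is
  $\partial g/\partial p$, which tends to $0$. So $q_j(p)=o(|p|)$. The
  initial form of this local discriminant is thus a constant times
  $(z-\lambda(x)\cdot s)^{\mu_x}$.

  Expand $\Delta=\sum_j\Delta_j(y;z,s)$ with $\Delta_j$ homogeneous of
  degree $j$ in $(z,s)$. We have shown that the first non-zero term has
  degree $m=\sum_x\mu_x>0$, and that
  \[\Delta_m(\eta;z,s)=u(\eta)\prod_{x\in\Sigma,\ y(x)=\eta}
    (z-\lambda(x)\cdot s)^{\mu_x},\]
  where the holomorphic function $u\not\equiv0$ is the coefficient of
  $z^m$. Put $z=0$. The norm of a product of $m$ linear forms is
  comparable to the product of their norms. So \eqref{eq:large} and the
  multiplicity of $\Delta$ at $0$ give
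  \[\mathrm{const}\,|u(\eta)|\,|\eta|^{-em}\le
    \|\Delta_m(\eta;0,\cdot)\|\le
    \mathrm{const}\,|\eta|^{\mu+\mu'-m}.\]
  Under either hypothesis of the lemma it follows that
  \[\ord u\ge\mu+\mu'+(e-1)m>\mu.\]

  Finally, $\Delta(z,y,0)=z^m(u(y)+O(z))$. Fix a small $\eta_0>0$ and let
  $\epsilon\ne0$ be sufficiently small. Then the disk
  $\{z=\epsilon,\ |y|<\eta_0,\ s=0\}$ meets the discriminant in $\ord u$
  points, counted with multiplicity. Its preimage $F'$ is the
  intersection of $V\cap\{z=\epsilon\}$ with a ball and with
  $\{|y|<\eta_0\}$. By the L\^e--Greuel formula, the Milnor numbers of
  the critical points of $y$ on the manifold $F'$ add up to $\ord u$. So,
  up to homotopy, $F'$ arises from the Milnor fiber of $\Phi$, a bouquet
  of $\mu$ spheres $S^{n-2}$, by attaching $\ord u$ cells of dimension
  $n-1$. Hence $H_{n-1}(F';\Z)$ has rank at least $\ord u-\mu>0$.
\end{proof}

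\begin{proof}[Proof of Theorem \ref{th:1}]
  Assume first that $V$ satisfies the hypothesis of Lemma
  \ref{le:milnor}. We show that $\dim W=n$. This gives $r\ge n$, and if
  $X=V$ then Theorem \ref{th:2} shows that $\varphi$ is finite.

  Suppose $\dim W<n$. By Lemma \ref{le:milnor} there are a finite
  simplicial complex $Z$, an $(n-1)$--cycle $\zeta$ on $Z$, and a map
  $\alpha\colon Z\to F$ with $\alpha_*[\zeta]\ne0$. The affine variety
  $W_1=W\cap\{z_1=1\}$ has dimension at most $n-2$, so
  $H_{n-1}(W_1;\Z)=0$. Hence $\psi\alpha$ extends to a map
  $\beta\colon L\to W_1$, where $L\supset Z$ is a finite complex in which
  $\zeta$ bounds.

  As $t\to0$ the rescaled equations of $X_t=t^{-1}\cdot X$ tend to the
  $f_i$. The map $(z_1,f_1,\dots,f_c)$ is a submersion along
  $V\cap\{z_1\ne0\}$. So any relatively compact open part of
  $V\cap\{z_1\ne0\}$ has embeddings $\iota_t$ into $X_t$ which preserve
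  $z_1$, depend smoothly on small $t\ge0$, and start with the inclusion.
  Put $j_t=t\cdot\iota_t$. Let $B$ be a small Milnor ball for $z_1$ on
  $X$, and set
  \[T_t=X\cap B\cap\{|z_1-t^v|<t^v/2\}.\]

  For small $t$ the class $(j_t\alpha)_*[\zeta]$ is non-zero in $T_t$. To
  see this, take a ball $B'$ containing $\alpha(Z)$, with boundary
  transverse to $F$. By Ehresmann's theorem, $(\iota_t\alpha)_*[\zeta]$
  is non-zero in $X_t\cap\{z_1=1\}\cap B'$. The set $t\cdot B'\subset B$
  is convex, so by \eqref{eq:runge} the class $(j_t\alpha)_*[\zeta]$ is
  non-zero in $X\cap B\cap\{z_1=t^v\}$. This fiber is a deformation
  retract of $T_t$, by the Milnor--L\^e fibration theorem.

  We reach a contradiction by extending $j_t\alpha$ to a map $L\to T_t$.
  Fix $C>\max|\kappa\beta|$ and let $0<\delta<1/8$. By Lemma
  \ref{le:rho}(a) we can subdivide $L$ so that each simplex $\sigma$ has
  $\beta(\sigma)$ inside an open set
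  $U_\sigma\subset\{|z_1-1|<1/8,\ |\kappa|<C\}$ whose preimage in $V$ has
  $\rho$--diameter $<\delta$. As $\psi$ has dense image, we can extend
  $\alpha$ to each vertex $a\notin Z$ so that
  $\psi\alpha(a)\in U_\sigma$ for all $\sigma\ni a$.

  Let $K_\sigma$ be the image of the part of $\sigma$ on which $\alpha$
  is now defined. It is a compact subset of $\psi^{-1}(U_\sigma)$. The
  paths used for the sets $K_\sigma$ in the proof of Lemma
  \ref{le:rho}(b) lie in a compact subset of $V\cap\{z_1\ne0\}$. We take
  $\iota_t$ to be defined near this subset. Since $\iota_t$ tends to the
  inclusion in $C^1$, the same proof shows that $j_t(K_\sigma)$ has inner
  diameter $<\delta t^v$ in $X$ for small $t$. Its points have norm
  between $t^v/2$ and $2Ct^v$.

  Now extend $j_t\alpha$ over the skeleta of $L$ in turn, filling in each
  simplex by Lemma \ref{le:cone}. If $\delta$ is small enough, in terms
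  of $X$, $C$ and $\dim L$ only, this is possible with the image of every
  simplex having diameter $<t^v/4$. The extension then takes values in
  $T_t$, which is the contradiction.

  There remains the case $c=1$, $v_1+v_N\ge d$, where we write $f=f_1$
  and $d=d_1$. The singularity is isolated, so $f$ involves $z_N$, and
  hence $v_1+v_N=d$. If $v_1=v_N$ then $f$ is a non-degenerate quadratic
  form and $X$ is of type $A_1$. Otherwise $2v_N>d$, so $f$ is linear in
  $z_N$, with a coefficient of weight $v_1$. After a graded change of
  coordinates, $f=z_1z_N+g(z_2,\dots,z_{N-1})$. The Morse lemma with
  parameters brings the equation of $X$ to the form
  \[z_1z_N+\tilde g(z_2,\dots,z_{N-1})=0,\]
  where $\tilde g$ is the critical value of the equation in the variables
  $z_1,z_N$. Rescaling by the action and letting $t\to0$ shows that
  $\tilde g-g$ has only terms of weight $>d$. So $X$ stays semi-weighted
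  homogeneous if we give both $z_1$ and $z_N$ the weight $d/2$ (doubling
  all weights if necessary).

  Reorder the weights, and repeat this step as long as $v_1+v_N=d$ and
  $v_1<v_N$. Each step creates two more weights equal to $d/2$, so the
  process stops. Since $X$ is not $A_1$, it stops with $v_1+v_N<d$. Then
  $v_1<d/2$, so at least two of the $n+1$ weights exceed $v_1$. This
  contradicts the first part of the proof, so the remaining case does not
  occur.
\end{proof}

Let us check that $V=\{y^2=x_1^b+\dots+x_n^b\}$, $b\ge3$, is metrically
conical. Put $M=V\cap\{|x|=1\}$, and parametrize $V$ near $0$ by
$(\tau x,\tau^{b/2}y)$ with $(x,y)\in M$. The metric is equivalent to
$d\tau^2+\tau^2g_\epsilon$, where $\epsilon=\tau^{b/2-1}$ and
$g_\epsilon=|dx|^2+\epsilon^2|dy|^2$. The submanifold $S=M\cap\{y=0\}$
has a neighborhood $S\times\{|y|\le\eta\}$ on which $g_\epsilon$ is
uniformly equivalent to $g_S+(|y|+\epsilon)^2|dy|^2$, for a fixed metric
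$g_S$. Outside this neighborhood it is uniformly equivalent to $g_1$. The
map $y\mapsto y(|y|+\epsilon)/(\eta+\epsilon)$, extended by the identity,
is thus uniformly bi-Lipschitz from $(M,g_\epsilon)$ to $(M,g_1)$. Its
derivative with respect to $\log\tau$ is bounded. So these maps together
give a bi-Lipschitz equivalence of $V$ with the cone on $(M,g_1)$.

For Theorem \ref{th:3} we use the following well-known observation.

\begin{lemma}\label{le:ordinary}
  Let $V_\tau\subset\C^N$, $\tau\in\C$, be a flat algebraic family with
  $V_\tau=\tau^{-1}V_1$ (scalar multiplication) for $\tau\ne0$. If $V_0$
  is a cone which is smooth outside $0$, then the germ $(V_1,0)$ is
  smooth outside $0$ and metrically conical.
\end{lemma}

\begin{proof}
  For small $\tau$ the family is smooth near the unit sphere and
  transverse to it. Let $M$ be the link of $V_0$. Ehresmann's theorem
  gives diffeomorphisms $G_\tau\colon M\to V_\tau\cap\{|x|=1\}$ depending
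  smoothly on $\tau\in[0,\tau_0]$. The map
  $(p,\tau)\mapsto\tau G_\tau(p)$ pulls the metric of $V_1$ back to
  $d\tau^2+\tau^2|dG|^2$, which is equivalent to a cone metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
  Derivations at an isolated singular point preserve $\mm$. The weights
  of any good action on the germ are the eigenvalues of its Euler
  derivation on $\mm/\mm^2$, and the derivations of the local ring are
  generated by those of $R$. So, to control all good actions, it suffices
  to show that every derivation of $R$ has eigenvalues on $\mm/\mm^2$
  proportional to one given system of weights.

  \smallskip\emph{The examples of dimension $n\ge3$.} Give variables
  $s,x,y_1,\dots,y_{n-2}$ the weights $1,2,3,\dots,3$. Put $b=3n-2$,
  $\theta=x/s^2$ and $h_k=s^3(\theta^{k+1}+\theta^{k+2})$. Glue two copies
  of $\C^n$ to a manifold $\tilde V$ by
  \[s'=1/s,\qquad x'=sx,\qquad y'_k=s^b(y_k+h_k)\quad(1\le k\le n-2).\]
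  Let $x_0=x$ and $x_1=sx$. For $0\le i\le b$ let $y_{k,i}$ be the
  polynomial part in $s$ of $s^i(y_k+h_k)$. Then $y_{k,0}=y_k$,
  $y_{k,b}=y'_k$ and $y_{k,i+1}=sy_{k,i}+e_{k,i}$. Here $e_{k,i}=x_0^m$
  if $i=2m-4$ with $m\in\{k+1,k+2\}$, and $e_{k,i}=0$ otherwise. These
  relations show that all the functions are regular on both charts.

  In the affine space with coordinates $x_0,x_1,y_{k,i}$, define $V$ by
  the $2\times2$ minors of the matrix with columns
  \[\begin{pmatrix}x_0\\x_1\end{pmatrix},\qquad
    \begin{pmatrix}y_{k,i}\\y_{k,i+1}-e_{k,i}\end{pmatrix}
    \quad(1\le k\le n-2,\ 0\le i<b).\]
  The matrix vanishes only at the origin. Elsewhere on $V$, either its
  second row is $s$ times the first, or the first is $s'$ times the
  second. Solving these equations identifies $V-\{0\}$ with the
  complement in $\tilde V$ of the projective line on which all our
  functions vanish. So $V-\{0\}$ is smooth of dimension $n$. The minors
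  thus have the expected codimension $(n-2)b$, so $V$ is Cohen--Macaulay
  \cite{BV}, and hence normal.

  The same argument applies when each $x_0^m$ in the matrix is replaced
  by $\tau^{m-1}x_0^m$, for any $\tau\in\C$. The resulting family is
  flat, having Cohen--Macaulay total space and equidimensional fibers. By
  Lemma \ref{le:ordinary}, $V$ is metrically conical. Its generators
  $x_0,x_1,y_{k,i}$ are minimal, of weights $2$, $3$ and $3+i$.

  Derivations of positive weight are strictly triangular on $\mm/\mm^2$.
  So it is enough to show that a homogeneous derivation $D$ of weight
  $\le0$ is a multiple of the Euler derivation. We have $R_1=0$,
  $R_2=\C x$ and $R_3=\langle sx,y_1,\dots,y_{n-2}\rangle$. Thus
  $Dx\in\C x$, and $D$ is tangent to both components $\{x=x'=0\}$ and
  $\{s'=0\}$ of the divisor of $x$. The elements of $R_3$ vanishing on
  the first component are the multiples of $sx$. Those vanishing on the
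  second are the combinations of the $y_k$. Note also that a combination
  of monomials $s^jx^m=(s')^{m-j}(x')^m$ is regular on the second chart
  only if $j\le m$ in each of its terms.

  If $D$ has weight $\le-2$, it kills $R_2$ and $R_3$. These generate the
  function field, so $D=0$.

  If $D$ has weight $-1$, then $Dx=0$, $Ds=\beta$ and $Dy_k=c_kx$ for
  constants $\beta,c_k$. The function
  \[Dy'_k-b\beta s'y'_k=s^b(c_kx+\beta\,\partial h_k/\partial s)\]
  is regular on the second chart. Its term $c_ks^bx$ and, for $k=1$, its
  term $-\beta s^{b-2}x^2$ must therefore vanish. So $D=0$.

  If $D$ has weight $0$, then $Dx=\alpha x$, $Ds=\beta s$ and
  $Dy_k=\sum_lc_{kl}y_l$. The function
  \[Dy'_k-b\beta y'_k-\sum_lc_{kl}y'_l
    =s^b\Bigl(Dh_k-\sum_lc_{kl}h_l\Bigr)\]
  is regular on the second chart. It is a combination of the monomials
  $s^{b+3-2m}x^m$ with $2\le m\le n$. As $b+3>3n$, it is zero. At
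  $\theta=-1$ all the $h_l$ vanish, while $Dh_k=\pm(\alpha-2\beta)s^3$.
  Hence $\alpha=2\beta$, and so $Dh_k=3\beta h_k$. The $h_l$ are linearly
  independent, so $Dy_k=3\beta y_k$. Thus $D$ is $\beta$ times the Euler
  derivation.

  \smallskip\emph{The Gorenstein example.} On $\C^8$, with coordinates
  $x_0,\dots,x_3,u_0,\dots,u_3$, put
  \[f=\sum_{i=0}^3x_iu_i^3,\qquad
    h=x_3^4\,(u_0^2u_2^2+u_0u_1^2u_2+u_0^2u_1u_3).\]
  Let $\Gamma=\C^*$ act with weight $1$ on the $x_i$ and $-3$ on the
  $u_i$. Both $f$ and $h$ have $\Gamma$--weight $-8$. Let $V_\tau$ be the
  affine quotient of $Y_\tau=\{f+\tau h=0\}$ by $\Gamma$, embedded in
  $\C^{80}$ by the monomials of bidegree $(3,1)$ in $(x,u)$. This family
  is flat, since invariants form a direct summand. Rescaling $u$ gives
  $V_\tau=\tau^{-1}V_1$.

  The variety $V_0$ is the anticanonical cone over the smooth Fano
  fivefold $\{f=0\}\subset\PP^3\times\PP^3$. It is normal, because line
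  bundles on $\PP^3\times\PP^3$ have no $H^1$. It is Cohen--Macaulay by
  Kodaira vanishing and has trivial canonical class, so it is Gorenstein.
  By flatness and Lemma \ref{le:ordinary}, $V=V_1$ has a metrically
  conical Gorenstein isolated singularity at $0$.

  Give $u_i$ the weight $i$ and $x_i$ the weight $32/3-3i$. Then $f$ and
  $h$ both have weight $32/3$, and the $80$ minimal generators have
  positive integer weights. The lowest is $x_3^3u_0$, of weight $5$, and
  the next is $x_3^3u_1$, of weight $6$.

  The set $Y_1\cap\{x\ne0,\ u\ne0\}$ is a principal $\Gamma$--bundle over
  $V-\{0\}$. As $V$ has depth $6$, we have $H^1(V-\{0\},\mathcal O)=0$, so
  any derivation of $R$ lifts to an invariant vector field on this
  bundle. The complement of the bundle has codimension $3$ in the
  hypersurface $Y_1$. So the lift is the restriction of an invariant
  polynomial vector field $D$ on $\C^8$, with $D(f+h)=a(f+h)$ for an
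  invariant polynomial $a$. Write $D=\sum_{j\ge0}D_j$ and
  $a=\sum_{j\ge0}a_j$, with $D_j$ and $a_j$ of bidegree $(3j,j)$. The
  action on $\mm/\mm^2$ is that of the linear field $D_0$, and
  \[D_0f=a_0f,\qquad D_0h-a_0h=a_1f-D_1f.\]

  For $i\ne j$ the monomials $x_ju_i^3$ and $x_iu_i^2u_j$ are all distinct
  and do not occur in $f$. So the first equation forces $D_0$ to be
  diagonal, with $D_0u_i=p_iu_i$ and $D_0x_i=(a_0-3p_i)x_i$. Subtracting a
  multiple of the generator of $\Gamma$, which acts trivially on $R$, we
  may assume $p_0=0$. The right side of the second equation lies in the
  monomial ideal generated by the $u_i^3$ and $x_iu_i^2$. This ideal
  contains none of the three monomials of $h$, so each of them has
  $D_0$--eigenvalue $a_0$. That is,
  \[2p_2=2p_1+p_2=p_1+p_3=12p_3-3a_0.\]
  Hence $p_i=ip_1$ and $a_0=32p_1/3$. The eigenvalues of $D_0$ on
  $\mm/\mm^2$ are therefore $p_1$ times the given weights.
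\end{proof}

\end{document}
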